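\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\cmd}[1]{\mathsf{#1}}
\newcommand{\va}{\mathbf{a}}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Optimal Approximate Monitoring with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approximate monitor reads a trace and bounds, in the limit, the value of a quantitative property from below or from above.
Henzinger and Sara\c{c} gave a property for which each monitor with $k$ counters is less precise than some monitor with $k+1$ counters.
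Such a statement can hold even when counters are useless, because the better monitor may owe its precision to additional states.
We prove the statement with the quantifiers exchanged: there is a property for which, for every $k\geq 0$ and on either side, one monitor with $k+1$ counters is more precise than all monitors with $k$ counters.
We also construct a property that has, for every $k$, a most precise $k$-counter monitor from below, and for which each additional counter improves this monitor on almost all traces.
Finally, we determine the exact trade-off for a natural property, the polynomial degree at which the number of factors of length at most $N$ grows.
The best lower bound on this degree that $k\geq 1$ counters can certify is $2k-1$.
\end{abstract}

\section{Introduction} \label{sect:intro}

We study how much precision a monitor gains from one additional register.
Our setting is the theory of \emph{quantitative and approximate monitoring} of Henzinger and Sara\c{c} \cite{HS21}.
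There, a property assigns a value to each infinite trace, and a monitor produces a sequence of verdicts whose limit bounds this value from below or from above.
One monitor is more precise than another if its bound is never worse and sometimes better.
Their main trade-off result \cite[Thm.~10]{HS21} provides a property over three letters such that, for $k>1$ and on either side,
\begin{quote}
for \emph{every} monitor with $k$ counters, \emph{some} monitor with $k+1$ counters is more precise.
\end{quote}

This statement does not attribute the gain to the new counter, since the better monitor is chosen after the worse one and may have more states.
We will see that it holds for a property on which every counter monitor is outperformed by a finite-state monitor.
To isolate the role of the counter, one has to exchange the quantifiers:
\begin{quote}
\emph{some} monitor with $k+1$ counters is more precise than \emph{every} monitor with $k$ counters.
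\end{quote}
Ideally, each number of counters even has a most precise monitor, and these monitors form a strict hierarchy.
\emph{We prove the exchanged statement on both sides, and obtain such a hierarchy from below, for all $k\geq 0$ and over two letters.}

The classical separations between $k$ and $k+1$ counters do not give this.
They show that a machine with $k$ counters must fail on some input.
An approximate monitor, however, may give up on almost all inputs and specialize in a single trace, for which it can use its states and an unlimited amount of slow computation.
We therefore need traces that $k+1$ counters can certify, but of which $k$ counters cannot certify a single one.

As an example, suppose that we want to know how varied the behavior of a system is.
Let $D_f(N)$ be the number of distinct factors of length at most $N$ in the trace $f$, and call the polynomial degree of $D_f$ the \emph{diversity} of $f$.
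A monitor with two counters can wait for the factor $101$, then for $1001$, then for $10001$, and so on.
If it never waits forever, then it has seen $10^a1$ for every $a\geq 1$.
Extending these factors to the left and to the right yields $\Omega(N^3)$ factors of length at most $N$, so the monitor may report diversity $3$.
We show that no monitor with two counters can soundly report more on any trace.
Three counters can report $5$, four counters can report $7$, and so on, and they do so on almost all traces.

In Section~\ref{sect:defn}, we fix the definitions and show why the order of the quantifiers matters.
In Section~\ref{sect:limits}, we prove that whatever a machine with $k$ counters certifies on some trace, it also certifies on a trace of diversity at most $2k-1$ (Theorem~\ref{thm:witness}).
In Section~\ref{sect:div}, we match this bound (Theorem~\ref{thm:div}).
In Section~\ref{sect:opt}, we use these techniques to compare monitors on all traces.
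We obtain most precise monitors that improve almost everywhere with each counter (Theorem~\ref{thm:ae}), the exchanged statement on both sides for a single property (Theorem~\ref{thm:both}), and a version for safety properties and monotonic verdicts (Theorem~\ref{thm:safe}).
The properties of that section are constructed for the purpose.
We leave open whether a strict hierarchy of most precise monitors can exist on both sides at once.

\smallskip
\noindent
\textbf{Related work.}
Fischer, Meyer, and Rosenberg established hierarchies in the number of counters for recognizing languages and for generating sequences under time restrictions \cite{FMR68,FMR70}.
The idea that $N$ steps of a counter machine depend only on counter values truncated at about $N$ goes back to their work.
Ferr\`ere, Henzinger, and Sara\c{c} proved a counter hierarchy for boolean safety monitors \cite{FHS18}, on which the trade-offs of \cite{HS21} rest.
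These hierarchies concern machines that perform a given task exactly.
From \cite{FHS18} we take the representation of counters as differences of increasing registers, and from Minsky \cite{Minsky67} the encoding of many variables as prime powers in one register.

Later work on approximate monitors measures resources by the number of classes of finite traces that a monitor distinguishes \cite{HMS22}, and gives conditions under which finitely many states achieve a prescribed error \cite{HMS23}.
Cano et al.~\cite{CHKS26} prove tight register bounds for monitoring discounted sums with affine register machines, using a different instance for each number of registers.
To our knowledge, none of these works provides one property with a most precise monitor for each number of registers.

In complexity theory, Orponen, Russo, and Sch\"oning \cite{ORS86} studied sets that have a maximal polynomial-time subset.
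We follow the same principle: a best approximation exists when what it misses has no easy part.
Theorem~\ref{thm:witness} extends the classical fact that a nonempty $\omega$-regular or one-counter $\omega$-language contains an ultimately periodic word.

\section{Definitions} \label{sect:defn}

Throughout, the alphabet is $\Sigma=\{0,1\}$ and the value domain is $\D=\N\cup\{\infty\}$.
We write $s\prec f$ if $s\in\Sigma^*$ is a prefix of the trace $f\in\Sigma^\omega$.
A \emph{factor} is a finite contiguous subword.
A trace is \emph{ultimately periodic} iff it has the form $sr^\omega$.
The phrase \emph{almost all traces} refers to the measure under which the letters are independent fair coin flips.

\subsection{Properties, verdicts, and precision}

We use the notions of \cite{HS21}.
A \emph{property} is a function $p:\Sigma^\omega\to\D$, and a \emph{verdict} is a function $v:\Sigma^*\to\D$.
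The \emph{estimates} $\overline{v}(f)$ and $\underline{v}(f)$ are the $\limsup$ and the $\liminf$ of $v$ along the prefixes of $f$.
A property is \emph{continuous} iff $p(f)=\inf_{s\prec f}\sup_{g\in\Sigma^\omega}p(sg)$ for all $f$.
These are the quantitative safety properties of \cite{HMS23}.

\begin{definition}
A verdict $v$ is a \emph{lower verdict} for $p$ iff $\overline{v}(f)\leq p(f)$ for all $f$, and an \emph{upper verdict} iff $\underline{v}(f)\geq p(f)$ for all $f$.
A lower verdict $u$ is \emph{at least as precise} as a lower verdict $v$ iff $\overline{u}(f)\geq\overline{v}(f)$ for all $f$.
It is \emph{more precise} iff, in addition, the inequality is strict for some $f$.
Upper verdicts are compared in the same way, using $\underline{u}(f)\leq\underline{v}(f)$.
\end{definition}

In \cite{HS21}, lower and upper verdicts are said to approximately monitor $p$ from below and from above.
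We call such a verdict \emph{exact} on $f$ if the relevant estimate equals $p(f)$.

\subsection{Counter machines}

\begin{definition}[\cite{HS21}] \label{defn:counter}
A \emph{$k$-counter machine} has a finite control and $k$ registers, which are initially $0$.
It takes one transition per letter, determined by the state, the letter, and the tests $x\geq y$ between registers.
A transition resets, increments, or preserves each register.
Each state outputs $0$, $\infty$, or the value of a designated register.
The resulting function on finite traces is a \emph{$k$-counter verdict}.
\end{definition}

\begin{definition}
A $k$-counter lower verdict for $p$ is \emph{optimal} iff it is at least as precise as every $k$-counter lower verdict for $p$, regardless of the number of states.
Optimal upper verdicts are defined likewise.
\end{definition}

A \emph{configuration} consists of a state and the register values.
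We write $\kappa\cdot s$ for the configuration reached from $\kappa$ by reading $s$.
Our constructions use only the machines of Definition~\ref{defn:counter}, while our impossibility proofs apply to a stronger model.

\begin{definition}
A \emph{generalized machine} has a deterministic finite control, integer registers $x_1,\ldots,x_m$ with $m\geq 1$, and a bound $B\geq 1$.
Let $x_0$ denote the constant $0$.
A transition may depend on all tests $x_i-x_j\geq c$ with $|c|\leq B$.
It simultaneously assigns to each register a value $x_j+c$ with $0\leq j\leq m$ and $|c|\leq B$.
The output is an arbitrary function from configurations to $\D$.
\end{definition}

\subsection{Improvement without registers}

The following property satisfies the conclusion of \cite[Thm.~10]{HS21}, because a machine may leave its registers unused.

\begin{proposition} \label{pro:useless}
There is a property such that, for every $k$, every $k$-counter lower (resp.\ upper) verdict is less precise than some $0$-counter lower (resp.\ upper) verdict.
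\end{proposition}

\begin{proof}
Enumerate all counter machines as $M_1,M_2,\ldots$, and let $s_0$ be the empty word.
Given $s_{i-1}$, the $2^n$ continuations of length $n$ lead $M_i$ to only polynomially many configurations.
Hence three continuations $r<r'<r''$ of equal length, ordered lexicographically, lead it to the same configuration.
Let $s_i=s_{i-1}r'$.
Define $p(f)=\infty$ if $f$ is lexicographically smaller than the limit of the $s_i$, and $p(f)=0$ otherwise.

Suppose $M_i$ generates a lower verdict $v$.
For all $f$ we have $\overline{v}(s_if)=\overline{v}(s_{i-1}r''f)=0$.
Let $u$ output $\infty$ once the input has fallen lexicographically below $s_{i+1}$, and $0$ otherwise.
This is a $0$-counter lower verdict, and it is exact on all traces that do not extend $s_{i+1}$.
Thus $u$ is at least as precise as $v$, and strictly better on the traces that extend $s_i$ and fall below $s_{i+1}$.
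For upper verdicts, exchange $0$ with $\infty$, $r''$ with $r$, and below with above.
\end{proof}

\section{Limits of Counter Machines} \label{sect:limits}

\subsection{Interchangeable factors}

Consider pairs $(\kappa,s)$ of a configuration and a finite word.
Two pairs $(\kappa,s)$ and $(\kappa',s')$ are \emph{interchangeable} iff $\kappa\cdot s=\kappa\cdot s'$ and $\kappa'\cdot s'=\kappa'\cdot s$.

\begin{lemma} \label{lem:inter}
For every generalized machine with $m$ registers there is a constant $C$ such that, for every $N\geq 1$, there is a set $S_N$ of at most $CN^m$ configurations with the following property.
Every list of more than $CN^{2m-1}$ pairs $(\kappa,s)$ with $\kappa\notin S_N$ and $|s|\leq N$ has two interchangeable entries.
\end{lemma}

\begin{proof}
Let $H=(2N+1)B+1$.
The \emph{type} of a configuration consists of its state, a permutation that sorts $x_0,\ldots,x_m$, and the $m$ gaps between neighbors in this order, each truncated at $H$.
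The type determines the outcome of every test $x_i-x_j\geq c$ with $|c|<H$.
Let $S_N$ be the set of configurations whose gaps are all smaller than $H$.
Since $x_0=0$, we have $|S_N|=O(N^m)$.
Outside $S_N$ some truncated gap equals $H$, so only $O(N^{m-1})$ types occur there.

After at most $N$ transitions, each register $x_i$ holds the initial value of some $x_{\pi(i)}$ plus an offset $e_i$ with $|e_i|\leq NB$.
Here $\pi$ and $e$ depend only on the transitions taken.
A test at this point compares a difference of initial values with a number of absolute value less than $H$.
By induction, configurations of the same type take the same transitions on every word of length at most $N$.

Let the \emph{effect} of $(\kappa,s)$ consist of the final state, $\pi$, and $e$.
There are $O(N^m)$ effects, and the effect depends only on $s$ and the type of $\kappa$.
Therefore, two pairs with the same type and the same effect are interchangeable.
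Outside $S_N$ there are $O(N^{2m-1})$ combinations of a type and an effect.
\end{proof}

\subsection{Witnesses with few factors}

Recall that $D_f(N)$ is the number of distinct factors of $f$ of length at most $N$.
Given a set $F$ of configurations, we call a trace \emph{accepted} iff its run visits $F$ infinitely often.
If $F$ consists of the configurations whose output exceeds $c\in\N$, then $f$ is accepted iff $\overline{v}(f)>c$.

\begin{theorem} \label{thm:witness}
Consider a generalized machine with $m$ registers and any set $F$ of configurations.
If some trace is accepted, then some trace $g$ with $D_g(N)=O(N^{2m-1})$ is accepted.
If $m=1$, then $g$ can be chosen ultimately periodic.
\end{theorem}

\begin{proof}
An ultimately periodic trace $g$ has $D_g(N)=O(N)$.
So we are done if a reachable configuration of $F$ lies on a cycle, and we assume that none does.
Fix an accepted trace $f$.
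By the assumption, each configuration occurs only finitely often in its run, and the successive configurations $\kappa_1,\kappa_2,\ldots$ of $F$ in this run are distinct.

Suppose $m=1$.
The absolute value of the register tends to infinity.
From some point on it exceeds $B$, so the register keeps its sign and is never assigned a constant.
By symmetry, let the sign be positive.
Choose a state $q$ shared by infinitely many $\kappa_i$.
Beyond the point above, some factor $r$ of $f$ leads from $(q,a)$ to $(q,a+\Delta)$ with $\Delta>0$.
Then $r$ leads from $(q,a')$ to $(q,a'+\Delta)$ for all $a'\geq a$.
Infinitely many $\kappa_i$ have state $q$, a value at least $a$, and the same residue modulo $\Delta$.
If $s\prec f$ leads to one of them, then $sr^\omega$ visits all those with a larger value, and is accepted.

Suppose $m\geq 2$.
Order the finite words first by length and then lexicographically.
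Let $\kappa_0$ be the initial configuration, and for $i<j$ let $r_{i,j}$ be the least word that leads from $\kappa_i$ to $\kappa_j$.
For $h\geq 1$, color $\{i,j\}$ by the first $2^h$ and the last $2^h$ letters of $r_{i,j}$, or by $r_{i,j}$ itself if it is shorter than $2^h$.
By the infinite Ramsey theorem, there are infinite sets $I_1\supseteq I_2\supseteq\cdots$ of positive integers such that the $h$th coloring is constant on the pairs from $I_h$.
The words for these pairs are not all equal, so each has length at least $2^h$.
Choose $i_1<i_2<\cdots$ with $i_h\in I_h$, and let
\[ g=r_{0,i_1}\,r_{i_1,i_2}\,r_{i_2,i_3}\cdots. \]
We call these words \emph{pieces}, and the positions between them \emph{joints}.
The run on $g$ is in $F$ at every joint, so $g$ is accepted.
No configuration repeats in this run.
Indeed, a repetition within a piece contradicts its minimality, and any other repetition gives a cycle through $F$.

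For each factor of $g$ of length at most $N$, fix one occurrence.
Each occurrence is of one of three kinds.
\begin{enumerate}[(1)]
\item It starts in a configuration of $S_N$.
As no configuration repeats, this accounts for at most $CN^m(N+1)$ factors.
\item It lies within a piece and starts outside $S_N$.
This accounts for at most $CN^{2m-1}$ factors.
Otherwise, two of them are interchangeable by Lemma~\ref{lem:inter}, and replacing the larger word by the smaller contradicts the minimality of a piece.
\item It has a joint in its interior.
Each joint accounts for at most $N^2$ factors.
Let $h\geq 1$ be least with $2^h\geq N$.
All joints after the $h$th have the same $N$ letters to their left and the same $N$ letters to their right.
So there are at most $(h+1)N^2=O(N^2\log N)$ such factors.
\end{enumerate}
Since $m\geq 2$, the total is $O(N^{2m-1})$.
\end{proof}

\section{Monitoring Diversity} \label{sect:div}

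\begin{definition}
The \emph{diversity} of a trace $f$ is
\[ \dv(f)=\Big\lfloor \limsup_{N\to\infty}\frac{\log D_f(N)}{\log N}\Big\rfloor\in\D. \]
\end{definition}

Almost all traces contain every finite word and thus have infinite diversity.
We determine how much of it a monitor can certify.
The two tools that we develop are used again in Section~\ref{sect:opt}.

\subsection{Codewords and windows}

The \emph{codeword} of a vector $\va=(a_1,\ldots,a_r)$ of natural numbers is
\[ \rho(\va)=1\,0^{a_1}\,1\,0^{a_2}\,1\cdots 0^{a_r}\,1. \]
For $r=0$ it is the word $1$.
For $0\leq i,j<n$, an \emph{$n$-window of class} $(\va,i,j)$ is a word $\alpha\rho(\va)\beta$ with $|\alpha|=i$ and $|\beta|=j$.

\begin{lemma} \label{lem:window}
Among vectors of a fixed dimension $r\geq 1$ whose first entry is at least $n$, two $n$-windows of different classes are different words.
\end{lemma}

\begin{proof}
Suppose one word has the classes $(\va,i,j)$ and $(\va',i',j')$.
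If $i<i'$, then the first $1$ of $\rho(\va')$ falls into the first run of zeros of $\rho(\va)$, which is impossible.
By symmetry, $i=i'$.
Both codewords then end at the $(r+1)$th letter $1$ after the first $i$ positions.
Hence $\va=\va'$, and so $j=j'$.
\end{proof}

\subsection{Slow computation} \label{sect:slow}

Let $k=d+2$ with $d\geq 0$, and name the registers $y,z,x_1,\ldots,x_d$.
We use the differences $c_i=x_i-z$ as integer counters.
Unless stated otherwise, an increment of $z$ is accompanied by increments of all $x_i$, and so leaves the $c_i$ unchanged.
The machine can test the sign of $c_i$ in every step, and increment $c_i$ in every step that does not change $z$.
Its first step sets $z=1$.

A \emph{cycle} multiplies $z$ by a fraction, in two phases.
In the first phase, the machine resets $y$ and increments it until $y=z$.
By counting these steps, the finite control learns $z$ modulo a fixed number.
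It then selects integers $\mu>\nu\geq 1$ from a finite list, such that $\nu$ divides $z$.
In the second phase, the machine resets $y$ and repeats a block of $\mu$ steps that increments $y$ exactly $\mu$ times and $z$ exactly $\mu-\nu$ times.
It stops when $y=z$ at the end of a block.
In terms of the old value of $z$, this happens after $z/\nu$ blocks.

The end of a phase is detected by the test of the next transition.
So the cycle replaces $z$ by $z'=z\mu/\nu$ in exactly $z+z'+2$ steps.
At no extra time, it can \emph{clear} $c_i$ by treating $x_i$ like $y$ in the first phase.
It can also \emph{decrement} $c_i$ by omitting one increment of $x_i$ in the second phase.

A \emph{program} has finitely many variables $e_1,\ldots,e_r$ over $\N$, which it can increment, test for zero, and decrement if positive.
Such programs compute all computable functions \cite{Minsky67}.
We also let a program print symbols to the finite control, and test, clear, or decrement the $c_i$.
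The machine stores the variables as the exponents of the odd primes in
\[ z=2^{e_0}3^{e_1}5^{e_2}\cdots. \]
Let $G$ be a power of two that is at least eight times the largest prime used.
Each instruction is simulated by one cycle.
The factor is $G\pi$ to increment the variable of the prime $\pi$, it is $G/\pi$ to decrement it, and it is $G$ otherwise.
Thus every instruction multiplies $z$ by at least $8$ and increases $e_0$.
In particular, a program started with $z=1$ maintains $e_0\geq e_1$.

\subsection{The exact trade-off}

\begin{theorem} \label{thm:div}
Let $k\geq 1$.
Every $k$-counter lower verdict $v$ for $\dv$ satisfies $\overline{v}(f)\leq 2k-1$ for all traces $f$.
Moreover, some $k$-counter lower verdict $v$ for $\dv$ satisfies $\overline{v}(f)=2k-1$ for almost all traces $f$.
\end{theorem}

The construction uses each $c_i$ twice within one codeword.
It first checks a number that was computed in advance, and then records a number that will be checked afterwards.
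One further number is recorded as a small perturbation of $z$.

\begin{proof}
If $\overline{v}(f)>2k-1$ for some $f$, then Theorem~\ref{thm:witness} gives a trace $g$ with $\overline{v}(g)>2k-1\geq\dv(g)$.
This proves the first claim.
For $k=1$ the second claim holds for a verdict that converges to $1$, since $D_f(N)>N$ for all $f$.

Let $k=d+2\geq 2$.
Our machine works through a list of \emph{target} codewords.
It makes repeated \emph{attempts} to see the current target.
An attempt ends with probability one, and succeeds iff the target occurs at the position where the attempt starts reading.
After a success, the machine counts $y$ from $0$ to $2k-1$, outputs this value once, and moves to the next target.
All other outputs are $0$.
An attempt for the target $\rho$ succeeds with conditional probability $2^{-|\rho|}$.
So almost surely all targets are found, and the estimate is $2k-1$.

For $k=2$, the targets are $\rho(1),\rho(2),\ldots$.
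The machine keeps the current number $a$ in $z$, and uses $y$ to compare the next $a+2$ letters with $\rho(a)$.
If all targets are found, then each $\rho(a)$ occurs after at least $a-1$ letters.
By Lemma~\ref{lem:window}, the targets with $n\leq a<2n$ yield $n^3$ factors of length at most $4n$, so the diversity is at least $3$.
If some target is never found, the estimate is $0$.
Hence the verdict is a lower verdict.

For $k\geq 3$, the targets are the codewords $\rho(2a_0,a_1,\ldots,a_{2d})$ with all $a_i\geq 1$, in some computable order.
An attempt for the target with index $\sigma$ has four stages.
Only the second depends on the input.

\emph{Loading.}
A program, started with $z=1$, computes the target and sets $c_1=-(a_0+a_1)$ and $c_i=-a_i$ for $2\leq i\leq d$.
It ends with $e_1=\sigma$ and all other variables zero.
Then $z$ has a value $z_0=2^{e}3^{\sigma}$ with $e\geq\sigma$.
Since $c_1$ was decremented $a_0+a_1$ times, we have $z_0\geq 8^{a_0+a_1}$.

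\emph{Reading.}
The machine fails unless the next letter is $1$.
On the following run of zeros, it alternately increments $c_1$ and $z$, beginning with $c_1$.
It fails if $c_1$ becomes positive or the run has odd length.
On the $i$th of the next $d$ runs, it increments $c_i$ for each zero, and fails unless $c_i=0$ at the closing $1$.
On the $i$th of the last $d$ runs, it again increments $c_i$ for each zero.
On failure, it stops reading, remembers the failure, and clears all $c_i$ by running the first phase of a cycle alone.
In either case, all $c_i$ are now nonnegative, and $z=z_0+\delta$ with $0\leq\delta\leq a_0+a_1$.
If there was no failure, the word read is
\[ \rho(2\delta,\ a_0+a_1-\delta,\ a_2,\ldots,a_d,\ c_1,\ldots,c_d). \]

\emph{Packing.}
For $i=1,\ldots,d$, the machine uses doubling cycles to replace $z$ by $(2z+1)2^{c_i}$ while counting $c_i$ down to $0$.
The final value $Z$ of $z$ determines $z_0+\delta$ and the previous values of the $c_i$.
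Now $x_1=Z$.
The machine resets $z,x_2,\ldots,x_d$, and then increments $z$ and all $x_i$.
This gives $z=1$, $c_1=Z$, and $c_i=0$ for $i\geq 2$.

\emph{Decoding.}
The program starts afresh, counts $c_1$ down into a variable, and unpacks $Z$.
We claim that $z_0$ is the largest number $2^{e'}3^{\sigma'}\leq z_0+\delta$ with $e'\geq\sigma'$.
Every number of this form is at most $8^{e'}$, and so is divisible by a power of two that is at least its cube root.
Thus any such number above $z_0$ exceeds it by at least $z_0^{1/3}\geq 2^{a_0+a_1}>\delta$.
This proves the claim.
The program therefore recovers $z_0$, $\sigma$, and $\delta$, and decides whether the target was read.
It then continues with the next loading stage.

If all targets are found, then each occurs after at least $a_0$ letters, because of its loading stage.
By Lemma~\ref{lem:window}, the targets with $n\leq a_i<2n$ for all $i$ yield $n^{2d+1}\cdot n^2=n^{2k-1}$ factors of length $O(n)$.
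So the diversity is at least $2k-1$, and the verdict is a lower verdict.
\end{proof}

In particular, the exponent in Theorem~\ref{thm:witness} is the best possible for every $m$.

\section{Optimal Counter Monitors} \label{sect:opt}

Theorem~\ref{thm:div} does not compare monitors on the exceptional traces, where a monitor with fewer counters may be the better one.
To compare them on all traces, we define properties by a fixed schedule of tests.
Every machine with at least two counters can follow the schedule, but a test of level $k$ can be evaluated only with $k$ counters.

\subsection{Rounds and testers}

A \emph{round} has a \emph{level} $k\geq 2$ and a \emph{size} $n\geq 1$.
It comes with a list $\rho_1,\ldots,\rho_R$ that contains, in a fixed computable order, $n^{k+2}$ copies of the codeword $\rho(\va)$ for each $\va\in\{n,\ldots,2n-1\}^{2k-4}$.
The $n$-windows around these codewords have $n^{2k-2}$ classes and length less than $4kn$.

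Let $b(k,n)$ be the total length of the codewords in the list.
The \emph{schedule} goes through all pairs $(k,n)$ in a computable order, and has $2^{b(k,n)}$ consecutive rounds for each pair.
We write $k_t$ and $n_t$ for the level and size of round $t\geq 1$.
The \emph{pattern} of round $t$ is
\[ W_t=\star^{\ell_0}\,\rho_1\,\star^{\ell_1}\,\rho_2\cdots\rho_R\,\star^{\ell_R}, \]
where the \emph{pause lengths} $\ell_i$ depend on $t$ and are chosen below.
A word of length $|W_t|$ \emph{matches} $W_t$ iff it agrees with $W_t$ outside the $\star$ positions.
Let $w_t$ be the matching word that has $0$ at every $\star$ position.

\begin{lemma} \label{lem:tester}
There are pause lengths, with $2n_t\leq\ell_0<\cdots<\ell_R$ in each round $t$, and numbers $\phi_1<\phi_2<\cdots$, such that for every $k\geq 2$ some $k$-counter machine $T_k$ behaves as follows.
\begin{enumerate}[(a)]
\item It reads successive words $s_1,s_2,\ldots$ with $|s_t|=|W_t|$.
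After $s_t$, it knows $\min(k_t,k+1)$.
If $k_t\leq k$, it also knows whether $s_t$ matches $W_t$ and whether $s_t=w_t$.
\item After round $t$, it can be suspended for any number of \emph{frames} of exactly $\phi_t$ steps each, and it detects the end of each frame.
\item During round $t$, and in each frame after it, the register $y$ counts from $0$ to more than $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a program that prints the following commands.
For round $t$, it first prints $\cmd{level}^{k_t}\,\cmd{idle}^{4k_tn_t}$.
Let $h=k_t-2$.
For each codeword $\rho(\va)$ in the list, it then prints
\begin{align*}
&\cmd{clear}\ \ \cmd{dec}^{a_1}\,\cmd{next}\cdots\cmd{dec}^{a_h}\,\cmd{next}\\
&\cmd{read}\ \ \cmd{dec}^{a_{h+1}}\,\cmd{next}\cdots\cmd{dec}^{a_{2h}}\,\cmd{next}\ \ \cmd{check}.
\end{align*}
Finally, it prints $\cmd{end}$.
Every $T_k$ runs this same program as in Section~\ref{sect:slow}.
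The program never tests the $c_i$, so its timing depends neither on $k$ nor on the input.
We let each round end with its $\cmd{end}$ cycle, and each codeword start at the first step of its $\cmd{read}$ cycle.
This defines the pause lengths.

The $\cmd{idle}$ commands ensure that $\ell_0\geq 2n_t$, and that each codeword ends within the first phase of its $\cmd{read}$ cycle.
Suppose this cycle starts with the value $z$.
The pause after the codeword contains the second phase, which has more than $8z$ steps.
A cycle with result $z'$ has at most $2z'$ steps.
So the initial step and all earlier cycles together have at most $1+2z(1+\frac18+\frac1{64}+\cdots)<8z$ steps.
Hence the pause lengths increase strictly.

The machine $T_k$ counts the $\cmd{level}$ commands up to $k+1$.
If $k_t>k$, it only waits for $\cmd{end}$.
Otherwise, it has the counters $c_1,\ldots,c_h$, and keeps a pointer to them in its finite control.
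The commands $\cmd{clear}$ and $\cmd{read}$ set the pointer to $1$, and $\cmd{next}$ advances it.
A $\cmd{clear}$ cycle clears all counters, and a $\cmd{dec}$ cycle decrements the counter at the pointer.
So $c_i=-a_i$ when the $\cmd{read}$ cycle starts.

In the first phase of this cycle $z$ does not change, and the machine processes the input while it increments $y$.
It expects a $1$ followed by $2h$ runs of zeros, each closed by a $1$.
For $i\leq h$, it increments $c_i$ at each zero of the runs $i$ and $h+i$, and checks that $c_i=0$ at the end of run $i$.
It also checks that the last $1$ arrives before the phase ends.
On $\cmd{check}$, it checks that all counters are zero.
All these checks pass iff the input carries $\rho(\va)$ at the prescribed position.
To decide whether $s_t=w_t$, the machine also records whether all other letters of the round were $0$.
This proves (a).

A frame is the first phase of a cycle, run alone.
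It leaves $z$ unchanged and has $\phi_t=z+1$ steps, which proves (b).
Statement (c) holds because $z\geq 8^t$ when the last cycle of round $t$ starts.
\end{proof}

By (c), the machine can \emph{show} any one of finitely many constants $c\leq t$ during round $t$ or a subsequent frame.
To do so, it outputs $y$ at a single step at which $y=c$.

\subsection{Improvement on almost all traces}

\begin{theorem} \label{thm:ae}
There is a property $p$ that has, for every $k\geq 0$, an optimal $k$-counter lower verdict $v_k$, such that $\overline{v_k}(f)=\min(p(f),k)$ for all $f$, and $p(f)=\infty$ for almost all $f$.
In particular, $v_{k+1}$ is at least as precise as every $k$-counter lower verdict, and strictly better on almost all traces.
\end{theorem}

\begin{proof}
Decompose a trace as $f=s_1r_1s_2r_2\cdots$, where $|s_t|=|W_t|$.
The word $r_t$ consists of frames of length $\phi_t$, up to and including the first frame that equals $10^{\phi_t-1}$.
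If for some $t$ there is no such frame, we say that $f$ \emph{stalls}, and let $p(f)=1$.
Otherwise, call round $t$ \emph{matched} iff $s_t$ matches $W_t$.
Let $p(f)$ be the least $j\geq 2$ such that only finitely many rounds of level $j+1$ are matched, or $\infty$ if there is no such $j$.

Almost surely, a trace does not stall.
Each $s_t$ is uniformly distributed given the past, so the rounds are matched independently, with probabilities $2^{-b(k_t,n_t)}$.
For each level and size, these probabilities sum to $1$.
By the second Borel--Cantelli lemma, almost surely infinitely many rounds of each level are matched, and so $p(f)=\infty$.

Let $v_0$ be constantly $0$, and let $v_1$ converge to $1$.
For $k\geq 2$, run $T_k$ and suspend it during the words $r_t$.
For each $j\in\{2,\ldots,k\}$, the finite control records which of the levels $3,\ldots,j$ have had a matched round.
When all of them have, we say that $j$ is \emph{completed}, and its record is erased.
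In particular, $2$ is completed in every round.
In the first frame after a round $t\geq k$, the machine shows the largest number just completed.
In all other frames it shows $1$, and all remaining outputs are $0$.
If $f$ stalls, the estimate is $1$.
Otherwise, $j$ is completed infinitely often iff $p(f)\geq j$.
Hence $\overline{v_k}(f)=\min(p(f),k)$.

For optimality, it suffices to show that no $k$-counter lower verdict $v$ has an estimate above $k$.
Suppose it has, and let $k\geq 1$.
Theorem~\ref{thm:witness} gives a trace $g$ with $p(g)\geq\overline{v}(g)>k$ and $D_g(N)=O(N^{2k-1})$.
If $k=1$, we may take $g$ ultimately periodic.
But $g$ does not stall, so it has infinitely many ones and arbitrarily long runs of zeros, which is a contradiction.
If $k\geq 2$, then $g$ has matched rounds of level $k+1$ and arbitrarily large size $n$.
By Lemma~\ref{lem:window}, we get $D_g(4(k+1)n)\geq n^{2k}$ for these $n$, again a contradiction.
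Finally, a $0$-counter estimate is $0$ or $\infty$, and it is at most $1$ by the case $k=1$.
\end{proof}

The registers that contribute to precision can be prescribed arbitrarily.

\begin{corollary}
For every set $K$ of positive integers, there is a property with optimal $k$-counter lower verdicts for all $k\geq 0$, such that the one with $k$ counters is more precise than the one with $k-1$ counters iff $k\in K$.
\end{corollary}

\begin{proof}
For $j\in\D$, let $\varphi(j)=|\{i\in K: i\leq j\}|$, and consider $\varphi\circ p$.
Showing $\varphi(j)$ in place of $j$ gives the estimate $\min(\varphi(p(f)),\varphi(k))$.
An estimate above $\varphi(k)$ on a trace $g$ forces $p(g)>k$, so the optimality proof applies unchanged.
\end{proof}

\subsection{Improvement from both sides}

We now use the schedule without frames, and decompose a trace as $f=s_1s_2\cdots$ with $|s_t|=|W_t|$.
Round $t$ is \emph{faulty} iff $s_t\neq w_t$, and its \emph{rank} is $2k_t+(t\bmod 2)$.
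Every integer $r\geq 4$ is the rank of rounds of arbitrarily large size.
Let $\rk(f)$ be the least rank of a faulty round, or $\infty$ if no round is faulty.

To handle both sides, we need to control the value of the trace that fools a monitor.
The next lemma does so by changing a single round.

\begin{lemma} \label{lem:fool}
Consider a generalized machine with $m$ registers, started in any configuration.
If $2m+2\leq r<\rk(f)$, then there is a trace $g$ with $\rk(g)=r$ such that the runs on $f$ and $g$ coincide from some position on.
\end{lemma}

\begin{proof}
The rounds of rank $r$ have level $k=\lfloor r/2\rfloor>m$, and none of them is faulty in $f$.
Take $C$ from Lemma~\ref{lem:inter}.
Choose such a round $t$ whose size $n$ is so large that, with $N=4kn$,
\[ n^k>2CN^m \quad\text{and}\quad n^{2k-2}>CN^{2m-1}. \]
It suffices to find a word $s\neq w_t$ with $|s|=|w_t|$ that, read in place of $w_t$, leads to the same configuration.

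Distribute the $n^{k+2}$ copies of each codeword $\rho$ evenly over the $n^2$ pairs $(i,j)$, and extend each copy in $w_t$ to the window $0^i\rho\,0^j$.
We obtain $n^k$ windows of each class.
They are disjoint, because all pauses have length at least $2n$.

Suppose that three windows of one class start in the same configuration.
Cut $w_t=\alpha\beta\gamma\eta$ at their starting positions, and let $s=\alpha\gamma\beta\eta$.
Both $\beta$ and $\gamma$ lead from this configuration to itself, so $s$ and $w_t$ lead to the same configuration.
Each of $\beta$, $\gamma$, and $\eta$ begins with $0^i\rho$.
After the common prefix $\alpha0^i\rho$, the next $1$ in $w_t$ comes after the pause that follows the first of the three codewords.
The next $1$ in $s$ comes after the pause that follows the second.
These pauses have different lengths, so $s\neq w_t$.

Otherwise, each class has at most $2|S_N|<n^k$ windows that start in $S_N$.
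Choose from each class a window that starts outside $S_N$.
By Lemma~\ref{lem:inter}, two chosen windows $u=0^i\rho\,0^j$ and $u'=0^{i'}\rho'\,0^{j'}$, paired with their starting configurations, are interchangeable.
Write $w_t=\alpha u\beta u'\gamma$, and let $s=\alpha u'\beta u\gamma$.
Again both words lead to the same configuration.
The words $0^i\rho$ and $0^{i'}\rho'$ end in $1$ and have equally many ones.
If they differ, neither is a prefix of the other, and $s\neq w_t$.
If they are equal, then $j\neq j'$.
After $\alpha0^i\rho$, the words $w_t$ and $s$ then continue with $0^j\beta0^i1$ and $0^{j'}\beta0^i1$, whose first ones are at different positions.
\end{proof}

\begin{theorem} \label{thm:both}
There is a property $q:\Sigma^\omega\to\{1,2\}$ with $k$-counter lower verdicts $u_k$ and $k$-counter upper verdicts $u'_k$ such that, for every $k\geq 0$,
\begin{enumerate}[(1)]
\item $u_k$ is optimal, and $u_{k+1}$ is more precise than every $k$-counter lower verdict for $q$;
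\item $u'_{k+1}$ is more precise than every $k$-counter upper verdict for $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q(f)=2$ if $\rk(f)$ is finite and odd, and $q(f)=1$ otherwise.
Let $u_0$ be constantly $0$ and $u'_0$ constantly $\infty$.
For $k\geq 1$, we construct verdicts with
\[
\big(\overline{u_k}(f),\,\underline{u'_k}(f)\big)=
\begin{cases}
(q(f),q(f)) & \text{if }\rk(f)\leq 2k+1,\\
(1,2) & \text{otherwise.}
\end{cases}
\]
For $k=1$ these estimates are constant, as all ranks are at least $4$.
For $k\geq 2$, run $T_k$.
The finite control keeps the parity of $t$ and the least rank of a faulty round of level at most $k$ seen so far.
This rank eventually stabilizes, and determines the required estimate.
In each round $t\geq 2$, the machine shows the value that is currently required.
Its other outputs are $0$ for $u_k$ and $\infty$ for $u'_k$.

The estimates of a $0$-counter verdict are $0$ or $\infty$, so both claims hold for $k=0$.
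Let $k\geq 1$.

(1) Let $v$ be a $k$-counter lower verdict.
If $u_k$ is exact on $f$, then $\overline{v}(f)\leq\overline{u_k}(f)$.
Otherwise, $\rk(f)\geq 2k+3$.
Lemma~\ref{lem:fool} with $r=2k+2$ gives a trace $g$ with
\[ \overline{v}(f)=\overline{v}(g)\leq q(g)=1=\overline{u_k}(f). \]
So $u_k$ is optimal.
Moreover, $u_{k+1}$ is at least as precise as $u_k$, and strictly better on the traces with $\rk(f)=2k+3$.

(2) Let $v$ be a $k$-counter upper verdict.
If $\rk(f)\leq 2k+3$, then $u'_{k+1}$ is exact on $f$.
Otherwise, Lemma~\ref{lem:fool} with $r=2k+3$ gives a trace $g$ with
\[ \underline{v}(f)=\underline{v}(g)\geq q(g)=2=\underline{u'_{k+1}}(f). \]
So $u'_{k+1}$ is at least as precise as $v$.
In particular, $\underline{v}(f)\geq 2$ for $f=w_1w_2\cdots$.
Applying Lemma~\ref{lem:fool} to this trace with $r=2k+2$ gives a trace on which the estimate of $v$ is at least $2$, while that of $u'_{k+1}$ is $1$.
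\end{proof}

The trade-off in \cite[Thm.~9]{HS21} concerns monotonically decreasing verdicts, with a separate continuous property for each bound on the number of counters.
In that setting, a single property has optimal verdicts for all $k\geq 1$.

\begin{theorem} \label{thm:safe}
There is a continuous property with values in $\{0,\infty\}$ that has, for every $k\geq 1$, an optimal $k$-counter lower verdict $v_k$ that is monotonically decreasing.
Moreover, $v_{k+1}$ is more precise than $v_k$.
\end{theorem}

\begin{proof}
For $j\geq 2$, let $P_j=\{0^j1f:\rk(f)>2j\}$.
Let $P$ be the union of $\{0^\omega\}$ and all $P_j$.
Each trace outside $P$ has a prefix with no extension in $P$.
So the property with value $\infty$ on $P$ and $0$ elsewhere is continuous.

The verdict $v_k$ starts at $\infty$.
After a prefix $0^j1$ with $j<2$ or $j>k$, it drops to $0$ for good.
After $0^j1$ with $2\leq j\leq k$, it runs $T_k$, and drops to $0$ once it detects a faulty round of rank at most $2j$.
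Thus $v_k$ is exact except on the nonempty sets $P_j$ with $j>k$, where its estimate is $0$.
Consider a trace $0^j1f$ in such a set, and any $k$-counter lower verdict $v$.
Apply Lemma~\ref{lem:fool} with $r=2j$ from the configuration reached after $0^j1$.
It gives a trace $0^j1g\notin P$ with $\overline{v}(0^j1f)=\overline{v}(0^j1g)=0$.
\end{proof}

\begin{remark}
The proofs in \cite{HS21} use the instruction set $\langle 0,+1,-1,\geq\!0\rangle$.
Theorems~\ref{thm:div}--\ref{thm:safe} hold for it too, with the same properties and numbers of registers.
Such machines are generalized machines, so only the constructions need to be adapted.
Store $y-1$, $z-1$, and $-|c_i|$ in the registers, and the signs of the $c_i$ in the finite control.
All zero tests are then available, and the $c_i$ are updated directly.
Each phase of a cycle starts with an idle step.
The first phase then moves $z$ into $y$.
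The second moves it back in blocks of $\mu$ steps that subtract $\nu$ from $y$ and add $\mu$ to $z$.
To count up to $z$ outside a cycle, as in a frame, move $z$ into $y$ and exchange the names of the two registers.
Cycles and frames take the same time as before.
In the packing stage of Theorem~\ref{thm:div}, the value $Z$ is moved into $c_1$ by counting.
\end{remark}

\subsection{Limits on further improvement}

We close with three simple observations.
The first shows that ``almost all'' in Theorem~\ref{thm:ae} cannot be replaced by ``all''.
The other two show that Theorems~\ref{thm:ae} and~\ref{thm:safe} have no counterparts from above, and that the property in Theorem~\ref{thm:both} cannot be continuous.

\begin{proposition}
Let $p$ be any property.
\begin{enumerate}[(1)]
\item A lower verdict that is at least as precise as every $1$-counter lower verdict is exact on all ultimately periodic traces.
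\item There is no infinite sequence of upper verdicts in which each is strictly better than its predecessor on almost all traces.
\item If $p$ is continuous, then an upper verdict that is at least as precise as every $1$-counter upper verdict is exact on all traces.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A finite control can compare the input with an ultimately periodic trace $f$.
So there is a $1$-counter verdict that converges to $p(f)$ on $f$ and to $0$ elsewhere.

(2) Countably many sets of measure one have a common trace.
The estimates on this trace would form an infinite descending chain in $\D$.

(3) If $p(f)=\infty$, every upper verdict is exact on $f$.
Otherwise, by continuity, some $s\prec f$ satisfies $p(sg)\leq p(f)$ for all $g$.
The $1$-counter verdict that converges to $p(f)$ on the extensions of $s$, and to $\infty$ elsewhere, is an upper verdict that is exact on $f$.
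\end{proof}

\section{Conclusion and Future Work} \label{sect:conc}

We showed that one additional counter can give a single monitor more precision than all monitors without it, whatever their number of states.
This holds for every number of counters and on both sides of one property.
From below, most precise monitors can exist for every number of counters and improve on almost all traces.
For diversity, each counter after the first raises the best certified bound by exactly two.

Theorem~\ref{thm:both} provides optimal verdicts on one side only.
We do not know whether some property has strict hierarchies of optimal lower verdicts and of optimal upper verdicts at the same time.
Another question concerns speed.
Our monitors converge very slowly, and it would be interesting to know how the bound $2k-1$ changes when a rate of convergence is prescribed.
Finally, Lemma~\ref{lem:inter} relies on updates that add only bounded constants, so machines that can add two registers call for different methods.

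\begin{thebibliography}{9}

\bibitem{HS21}
T.~A. Henzinger and N.~E. Sara\c{c}, ``Quantitative and approximate monitoring,'' in \emph{Proc. LICS}, 2021. arXiv:2105.08353.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg, ``Counter machines and counter languages,'' \emph{Math. Systems Theory}, vol.~2, pp. 265--283, 1968.

\bibitem{FMR70}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg, ``Time-restricted sequence generation,'' \emph{J. Comput. Syst. Sci.}, vol.~4, pp. 50--73, 1970.

\bibitem{FHS18}
T.~Ferr\`ere, T.~A. Henzinger, and N.~E. Sara\c{c}, ``A theory of register monitors,'' in \emph{Proc. LICS}, 2018.

\bibitem{Minsky67}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{HMS22}
T.~A. Henzinger, N.~Mazzocchi, and N.~E. Sara\c{c}, ``Abstract monitors for quantitative specifications,'' in \emph{Proc. RV}, LNCS 13498, 2022, pp. 200--220.

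\bibitem{HMS23}
T.~A. Henzinger, N.~Mazzocchi, and N.~E. Sara\c{c}, ``Quantitative safety and liveness,'' in \emph{Proc. FoSSaCS}, 2023. arXiv:2301.11175.

\bibitem{CHKS26}
F.~Cano, T.~A. Henzinger, K.~Kueffner, and N.~E. Sara\c{c}, ``Monitoring discounted sum properties,'' in \emph{Proc. CONCUR}, 2026. arXiv:2606.25979.

\bibitem{ORS86}
P.~Orponen, D.~A. Russo, and U.~Sch\"oning, ``Optimal approximations and polynomially levelable sets,'' \emph{SIAM J. Comput.}, vol.~15, no.~2, pp. 399--408, 1986.

\end{thebibliography}

\end{document}
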